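\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\bh{{\mathbb H}}\def\bp{{\mathbb P}}
\def\cy{{\mathcal Y}}\def\ra{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Second Tate-Shafarevich groups of 1-motives]{The divisible part
of the second Tate-Shafarevich group of a 1-motive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} We determine, up to a finite group, the second
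Tate-Shafarevich group of every semiabelian variety over a global
field. In characteristic $p$ we also determine the $p$-primary corank
for every 1-motive. The $\ell$-primary corank turns out to depend on
$\ell$. Over a function field it is governed by a Chebotarev
condition, and it can encode the $\ell$-adic solubility of any smooth
projective variety over $\Q$. Over every global field it can be
nonzero at exactly one prescribed prime, which may be the
characteristic.
\end{abstract}

\section{Introduction}

Let $K$ be a global field of characteristic $p\geq 0$, let
$M=(Y\overset{u}\ra G)$ be a 1-motive over $K$ and let $M^{*}$ be its
dual. The duality theorems of D. Harari and T. Szamuely [12] and of
C. D. Gonz\'alez-Avil\'es [9, Theorems 6.6 and 6.9] leave two groups
undetermined: the maximal divisible subgroups of $\Sha^{1}(K,M^{*})$
and of $\Sha^{2}(K,M^{*})$. The first should be zero, by the
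Tate-Shafarevich conjecture. We do not prove this. The second need not
be zero, as P. Jossen discovered [14], and our purpose is to compute
it. We write $r_{\ell}(M)$ for the corank of the $\ell$-primary part
of $\Sha^{2}(K,M^{*})$. By Proposition 3.3 below,
\begin{equation}
\Sha^{2}(K,M^{*})\simeq(\text{finite group})\oplus
\bigoplus_{\ell}\,(\Q_{\ell}/\Z_{\ell})^{r_{\ell}(M)}.
\end{equation}

The answer involves the following construction. Let $R$ be a
finite-dimensional semisimple $\Q_{\ell}$-algebra, $V$ a finitely
generated $R$-module and $\cy$ a finite-dimensional
$\Q_{\ell}$-subspace of some $R$-module. The {\it hull}
$\cy^{\natural}$ of $\cy$ with respect to $V$ is the space of all
$x\in R\cy$ for which there is a $\Z_{\ell}$-lattice
$\Lambda\subset\cy$ such that
\begin{equation}
\varphi(x)\in\varphi(\Lambda)\quad\text{for every }
\varphi\in\Hom_{R}(R\cy,V).
\end{equation}

Let $T$ and $A$ be the toric and abelian parts of $G$, and let $L/K$
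be a finite Galois extension which splits $Y$ and $T$. For an abelian
group $N$, put $N^{(\ell)}=\varprojlim N/\ell^{n}$ and
$V_{\ell}N=(\varprojlim N_{\ell^{n}})\otimes\Q$. We attach a triple
$(R,V,\cy_{\ell})$ to $M$ and $\ell$ in two cases.

\begin{enumerate}
\item[(I)] $\ell\neq p$ and $G$ is isogenous to $T\times A$. Here
$R=\End_{L}(G)\otimes\Q_{\ell}$, $V=V_{\ell}\,G(K^{s})$ and
$\cy_{\ell}$ is the span of $u(Y)$ in $G(L)\otimes\Q_{\ell}$.
\item[(II)] $\ell=p$ and $M$ is arbitrary. Here
$R=\End_{L}(A)\otimes\Q_{p}$, $V=V_{p}\,A(K^{s})$ and $\cy_{p}$ is
the span in $A(L)\otimes\Q_{p}$ of the image of
$Y_{0}=\Ker\,[\,Y\otimes\Z_{p}\ra G(K^{s})^{(p)}\,]$.
\end{enumerate}
If $K$ is a function field, set
$\cy_{\ell}^{\flat}=\cy_{\ell}^{\natural}$. If $K$ is a number field,
let $\cy_{\ell}^{\flat}$ be the space of $x\in\cy_{\ell}^{\natural}$
whose image in $G(L_{w})^{(\ell)}\otimes\Q$ lies in that of
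$\cy_{\ell}$ for each prime $w\mid\ell$ of $L$.

\begin{theorem} In cases {\rm (I)} and {\rm (II)},
$$
r_{\ell}(M)=\dim_{\Q_{\ell}}
\big(\cy_{\ell}^{\flat}/\cy_{\ell}\big)^{\Gal(L/K)}.
$$
\end{theorem}

The dual of a semiabelian variety has $T=0$. The theorem therefore
applies to all semiabelian varieties at all primes. It also applies at
all primes to 1-motives with no abelian part, and it computes the
right kernel of the pairing of [9, Theorem 6.9] for every 1-motive.
It does not cover $\ell\neq p$ when $G$ is not isogenous to a product.

Over a function field, if one primary component of $\Sha^{1}(K,A)$ is
finite, then the whole group is finite [16]. The next two results show
how differently $\Sha^{2}$ behaves.

\begin{theorem} Let $K$ be a function field and assume that $G$ is
isogenous to $T\times A$. There is a finite Galois extension $F/\Q$
such that, for all but finitely many $\ell$, the integer $r_{\ell}(M)$
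depends only on the Frobenius class of $\ell$ in $\Gal(F/\Q)$.
\end{theorem}

\begin{theorem}
\begin{enumerate}
\item[(a)] Let $K$ be a function field and $Z$ a smooth projective
$\Q$-scheme. There is a semiabelian variety $J$ over $K$ such that
$\Sha^{2}(K,J)(\ell)$ is infinite if and only if $\ell\neq p$ and some
connected component of $Z_{\Q_{\ell}}$ has no $\Q_{\ell}$-point.
\item[(b)] Let $K$ be any global field and $\ell$ any prime, possibly
equal to $p$. There is a semiabelian variety $J$ over $K$ such that
$\Sha^{2}(K,J)$ is the direct sum of $(\Q_{\ell}/\Z_{\ell})^{5}$ and a
finite group.
\end{enumerate}
\end{theorem}

For example, if $Z$ is the spectrum of a number field, then (a) gives
a group which is infinite exactly at the primes $\ell\neq p$ that do
not split completely in that field.

The closest earlier work is [14]. Jossen proves there that, over a
number field, $\Sha^{2}(K,J)$ is finite if the abelian part of $J$ is
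geometrically simple, and he constructs a $J$ for which it is infinite.
Corollary 5.3 extends his finiteness theorem to a criterion which, over
function fields, is sharp; it shows that his theorem fails in
characteristic $p$. That the coranks $r_{\ell}(M)$ are finite is shown
in [10]. Our method uses the following known ideas. As in [14], we
pass to the Tate module and test classes on cyclic subgroups, a device
due to Tate and Serre [23]. Lemma 4.2 is the Kummer-theoretic argument
of Ribet [22]. The passage from flat to Galois cohomology comes from
[11], and the endomorphism $f$ of Lemma 5.1 from D'Addezio's work on
separable torsion [5]. With $\cy$ in place of $\Lambda$, condition (2)
would define a reflexive closure in the sense of operator theory [17].
Finally, Lemma 2.1(c) abstracts the trace-zero example of [15], and the
inequality in Corollary 5.3 appears in the work [3] on detecting linear
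dependence.

Section 2 contains the linear algebra. In Section 3 we express the
dual of $\Sha^{2}(K,M^{*})(\ell)$ in terms of Galois cohomology.
Section 4 computes such groups for a class of $\ell$-adic
representations. Theorems 1.1 and 1.2 are proved in Section 5 and
Theorem 1.3 in Section 6.

\section{Preliminaries}

For an abelian group $N$, we write $N_{n}$ for its $n$-torsion and
$N(\ell)$ for its $\ell$-primary torsion. We put
$\Gamma_{K}=\Gal(K^{s}/K)$. Cohomology is flat for group schemes and
1-motives, and continuous for Galois modules. In either case,
$\Sha^{i}$ is the group of classes which vanish over every completion
of $K$.

\begin{lemma} Let $R,V$ and $\cy$ be as in the definition of the hull.
\begin{enumerate}
\item[(a)] Let $P\supset R\cy$ be a finitely generated $R$-module all
of whose simple factors occur in $V$. An element $x\in P$ lies in
$\cy^{\natural}$ if and only if, for some lattice $\Lambda\subset\cy$,
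we have $\varphi(x)\in\varphi(\Lambda)$ for all
$\varphi\in\Hom_{R}(P,V)$.
\item[(b)] If $V$ has a submodule isomorphic to $R$, then
$\cy^{\natural}=\cy$.
\item[(c)] Let $t\colon R\ra\Q_{\ell}$ be the trace of the regular
representation. If $V$ is faithful and has no submodule isomorphic to
$R$, then $(\Ker t)^{\natural}=R$.
\end{enumerate}
\end{lemma}
\begin{proof} (a) The maps $P/R\cy\ra V$ separate points, so the
condition forces $x\in R\cy$. Further, every map $R\cy\ra V$ extends
to $P$.

(b) The form $t(ab)$ is non-degenerate. Hence every linear form on
$R\cy$ is equal to $t\circ\varphi$ for some
$\varphi\in\Hom_{R}(R\cy,R)$. If the form kills $\cy$, then by (2) it
kills $\cy^{\natural}$.

(c) Fix a norm on $R$. The nonzero left ideals $I$ of $R$ form a
closed subset of a finite union of Grassmannians, and $t(I)\neq 0$ for
each of them. By compactness, there is a constant $C$ such that every
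such $I$ contains an element $a$ with $t(a)=1$ and $\|a\|\leq C$. Given
$\varphi\in\Hom_{R}(R,V)$, apply this to $I=\Ker\varphi$. For
$x\in R$, the element $y=x-t(x)a$ of $\Ker t$ satisfies
$\varphi(y)=\varphi(x)$ and is bounded independently of $\varphi$. Now
use (a).
\end{proof}

We will need two facts about a compact subgroup $\Gamma$ of
${\rm GL}(V)$, where $V$ is a finite-dimensional $\Q_{\ell}$-vector
space. First, $\Gamma$ is topologically finitely generated and
$H^{1}(\Gamma,V)$ embeds in $H^{1}(\mathfrak g,V)$, where
$\mathfrak g$ is the Lie algebra of $\Gamma$ [18, V.2.4.10]. Second,
suppose that $V$ is a semisimple $\Gamma$-module in which no open
subgroup fixes a nonzero vector. Then $\mathfrak g$ is reductive and
$V$ is a semisimple $\mathfrak g$-module with $V^{\mathfrak g}=0$.
Thus $H^{1}(\mathfrak g,V)=0$ by [13, Theorem 10], and therefore
\begin{equation}
H^{1}(\Gamma,V)=0.
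\end{equation}

We will also use that, for a nonzero abelian variety $A$ over $K$, the
space $A(K^{s})\otimes\Q=A(\overline{K})\otimes\Q$ is
infinite-dimensional [8].

\section{Generalities on 1-motives}

Let $M[n]$ be the finite group scheme denoted $T_{\Z/n}(M)$ in
[9, \S 3]. It is an extension of $Y/n$ by $G[n]$, and its Cartier dual
is $M^{*}[n]$. Over any field $k\supset K$ there are exact sequences
\begin{equation}
0\ra\bh^{i-1}(k,M)/n\ra H^{i}(k,M[n])\ra\bh^{i}(k,M)_{n}\ra 0.
\end{equation}
For every prime $\ell$, including $\ell=p$, set
$$
T_{\ell}^{s}(M)=\varprojlim_{n}M[\ell^{n}](K^{s}),\qquad
V_{\ell}^{s}(M)=T_{\ell}^{s}(M)\otimes\Q.
$$
The first of these is a closed $\Gamma_{K}$-submodule of
$\varprojlim M[\ell^{n}](\overline{K})$. It is therefore free of finite
rank over $\Z_{\ell}$ and unramified at almost all primes (if $\ell=p$,
at the primes of good reduction where the $p$-rank of $A$ does not
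drop).

\begin{lemma} If $N\subset G(K)$ is a finitely generated subgroup, then
$G(K)/N$ has finite torsion. For every $\ell$, the Kummer map
$$
G(K)\otimes\Q_{\ell}\ra
\big(\varprojlim H^{1}(K,G[\ell^{n}])\big)\otimes\Q
$$
is injective.
\end{lemma}
\begin{proof} Over a suitable ring $\mathcal O$ of $S$-integers, $G$
extends to an extension $\mathcal G$ of an abelian scheme by a torus,
and $N\subset\mathcal G(\mathcal O)$. The group
$\mathcal G(\mathcal O)$ is finitely generated, by the theorems of
Dirichlet and Mordell-Weil. Since multiplication by $n$ on $\mathcal G$
is finite, $G(K)/\mathcal G(\mathcal O)$ is torsion-free. This gives
the first assertion. It also shows that
$\mathcal G(\mathcal O)/\ell^{n}$ embeds in $G(K)/\ell^{n}$, which gives
the second.
\end{proof}

\begin{proposition} For every $\ell$, the Pontryagin dual of
$\Sha^{2}(K,M^{*})(\ell)$ is isomorphic to
$\Sha^{1}(K,T_{\ell}^{s}(M))$.
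\end{proposition}
\begin{proof} Let $k$ be $K$ or one of its completions. Since
$\bh^{1}(k,M^{*})$ is torsion, (4) yields
$\bh^{2}(k,M^{*})(\ell)=\varinjlim H^{2}(k,M^{*}[\ell^{n}])$. A class
in $H^{2}(K,M^{*}[\ell^{n}])$ vanishes over $K_{v}$ for almost all $v$,
because $H^{2}(\mathcal O_{v},\mathcal N)=0$ for every finite flat
$\mathcal N$. Consequently
$$
\Sha^{2}(K,M^{*})(\ell)=\varinjlim\Sha^{2}(K,M^{*}[\ell^{n}]).
$$
For a finite commutative $K$-group scheme $N$ with Cartier dual $N^{d}$,
the groups $\Sha^{1}(K,N)$ and $\Sha^{2}(K,N^{d})$ are finite and
functorially dual to each other. See [19, Theorem I.4.10],
[9, Theorem 1.1] and [4]. The required dual is therefore
$\varprojlim\Sha^{1}(K,M[\ell^{n}])$.

Now $H^{1}(\Gamma_{k},N(k^{s}))$ is the subgroup of $H^{1}(k,N)$ of
classes which are split by $k^{s}$. The extension $K_{v}/K$ is
separable. Hence $N(K_{v}^{s})=N(K^{s})$, and an $N$-torsor with a
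$K_{v}$-point has a $K^{s}$-point. It follows that
$\Sha^{1}(K,N)=\Sha^{1}(K,N(K^{s}))$. To conclude, note that continuous
$H^{1}$ commutes with inverse limits of sequences of finite modules.
\end{proof}

\begin{proposition} There is an isomorphism as in {\rm (1)}, with each
$r_{\ell}(M)$ finite.
\end{proposition}
\begin{proof} Since $\Sha^{2}(K,M^{*})$ is torsion, we must show that
$\Sha^{1}(K,T_{\ell}^{s}(M))$ is finitely generated for all $\ell$ and
torsion-free for almost all $\ell$. By Lemma 4.1 below, its classes
are inflated from the image of $\Gamma_{K}$ in
${\rm GL}(V_{\ell}^{s}(M))$. This image is topologically finitely
generated, which proves the first claim. If $\ell\neq p$, the torsion
subgroup of $H^{1}(K,T_{\ell}^{s}(M))$ is the quotient of
$\varinjlim H^{0}(K,M[\ell^{n}])$ by its maximal divisible subgroup.
By (4), it vanishes if $\bh^{0}(K,M)(\ell)=0$. Now consider the exact
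sequence
$$
Y(K)\ra G(K)\ra\bh^{0}(K,M)\ra H^{1}(K,Y).
$$
The last group is finite, so $\bh^{0}(K,M)$ has finite torsion by
Lemma 3.1.
\end{proof}

\section{Locally trivial classes in $\ell$-adic representations}

In this section $\ell$ is any prime. A {\it representation} is a
continuous finite-dimensional $\Q_{\ell}$-representation $B$ of
$\Gamma_{K}$ which is unramified at almost all primes. Choose a stable
lattice $\Lambda\subset B$ and define
$$
S(K,B)=\Sha^{1}(K,\Lambda)\otimes\Q\subset H^{1}(K,B).
$$
This space does not depend on $\Lambda$. It can be smaller than
$\Sha^{1}(K,B)$, since a single power of $\ell$ is required to kill
all localizations of an integral class. Restriction and corestriction
preserve local triviality, so $S(K,B)=S(L,B)^{\Gal(L/K)}$ for every
finite Galois extension $L/K$. By Proposition 3.2,
\begin{equation}
r_{\ell}(M)=\dim S(L,V_{\ell}^{s}(M))^{\Gal(L/K)}.
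\end{equation}

\begin{lemma} Let $c\colon\Gamma_{K}\ra\Lambda$ be a continuous
cocycle. If its class is locally trivial at almost all primes, then
\begin{equation}
c(\sigma)\in(\sigma-1)\Lambda\quad\text{for all }\sigma\in\Gamma_{K}.
\end{equation}
Conversely, if {\rm (6)} holds, then the class of $c$ is trivial at
each finite prime whose inertia group acts trivially on $\Lambda$ and
is mapped to zero by $c$.
\end{lemma}
\begin{proof} Modulo $\ell^{n}$, both $c$ and the action on $\Lambda$
factor through a finite quotient of $\Gamma_{K}$. By Chebotarev's
theorem, each element of this quotient lies in a decomposition group on
which $c$ is a coboundary. Thus
$c(\sigma)\in(\sigma-1)\Lambda+\ell^{n}\Lambda$ for every $n$, and (6)
follows because $(\sigma-1)\Lambda$ is closed. The converse holds
because evaluation at the generator $\sigma$ identifies
$H^{1}(\widehat{\Z},\Lambda)$ with $\Lambda/(\sigma-1)\Lambda$.
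\end{proof}

Now let $V$ be a semisimple representation in which no open subgroup
of $\Gamma_{K}$ fixes a nonzero vector. Let $D=\End_{\Gamma_{K}}(V)$
and let $H\subset\Gamma_{K}$ be the kernel of the action on $V$.
Let $P$ be a finitely generated $D$-submodule of $H^{1}(K,V)$. Since
$D$ is semisimple, we can choose cocycles $c_{z}$ representing the
classes $z\in P$ in such a way that $z\mapsto c_{z}$ is $D$-linear.
Every $\sigma\in\Gamma_{K}$ then defines an element
$$
\varphi_{\sigma}\in\Hom_{D}(P,V),\qquad
\varphi_{\sigma}(z)=c_{z}(\sigma).
$$

\begin{lemma} The maps $\varphi_{\sigma}$ with $\sigma\in H$ form a
lattice in $\Hom_{D}(P,V)$.
\end{lemma}
\begin{proof} On $H$, the map $\sigma\mapsto\varphi_{\sigma}$ is a
continuous homomorphism, and
$\varphi_{\tau\sigma\tau^{-1}}=\tau\circ\varphi_{\sigma}$ for
$\tau\in\Gamma_{K}$. Its image is thus a compact $\Z_{\ell}$-module
whose span is $\Gamma_{K}$-stable. By the double centralizer theorem,
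$\Hom_{D}(-,V)$ is an anti-equivalence from finitely generated
$D$-modules to finitely generated modules over the image of
$\Q_{\ell}[\Gamma_{K}]$ in $\End(V)$. The span is therefore
$\Hom_{D}(P/P',V)$ for some submodule $P'$. If $z\in P'$, then $c_{z}$
vanishes on $H$, so $z$ comes from $H^{1}(\Gamma_{K}/H,V)$. By (3),
$z=0$.
\end{proof}

\begin{theorem} Let $0\ra V\ra B\ra B_{0}\ra 0$ be an exact sequence
of representations, with $V$ as above and with trivial action on
$B_{0}$. Let $\cy$ be the image of the connecting map
$\delta\colon B_{0}\ra H^{1}(K,V)$, and form its hull with respect to
the $D$-module $V$. Then the injection $H^{1}(K,V)/\cy\ra H^{1}(K,B)$
induces an isomorphism
$$
\{x\in\cy^{\natural}\colon\res_{v}(x)\in\res_{v}(\cy)
\text{ for all }v\}/\cy\;\simeq\;S(K,B),
$$
where $\res_{v}$ is the restriction map to $H^{1}(K_{v},V)$.
\end{theorem}
\begin{proof} A class in $S(K,B)$ maps to $S(K,B_{0})$, which is zero
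by Lemma 4.1. So it comes from $H^{1}(K,V)$, and we must decide which
$x\in H^{1}(K,V)$ map into $S(K,B)$. Given $x$, let $P=D\cy+Dx$ and
choose cocycles $c_{z}$ as above. We may write $B=V\oplus B_{0}$, with
$$
\sigma(w,b)=(\sigma w+\varphi_{\sigma}(\delta b),\,b).
$$
The image of $x$ in $H^{1}(K,B)$ is represented by
$c(\sigma)=(\varphi_{\sigma}(x),0)$. Its restriction to
$H^{1}(K_{v},B)$ is zero if and only if
$\res_{v}(x)\in\res_{v}(\cy)$.

Assume that the class of $c$ lies in $S(K,B)$. Then the local
conditions hold. Further, a nonzero multiple of $c$ differs by the
coboundary of a fixed vector from a cocycle satisfying (6). Hence $c$
itself satisfies (6) for a sufficiently large lattice
$\Lambda\subset B$. Let $\Lambda'$ be the image of $\Lambda$ in $\cy$.
For $\sigma\in H$, (6) says that
$\varphi_{\sigma}(x)\in\varphi_{\sigma}(\Lambda')$. This relation is
unaffected if $\varphi_{\sigma}$ is multiplied by a scalar. By
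Lemma 4.2, it therefore holds for every $\varphi\in\Hom_{D}(P,V)$, and
$x\in\cy^{\natural}$ by Lemma 2.1(a).

Conversely, let $x\in\cy^{\natural}$ satisfy the local conditions.
Then $P=D\cy$. Apply (2) to $\varphi_{\sigma}$, now for an {\it
arbitrary} $\sigma\in\Gamma_{K}$. We obtain elements $b_{\sigma}$ in a
fixed lattice of $B_{0}$ such that
$$
c(\sigma)=(\varphi_{\sigma}(\delta b_{\sigma}),0)
=(\sigma-1)(0,b_{\sigma}).
$$
Choose a stable lattice $\Lambda\subset B$ which contains every
$(0,b_{\sigma})$. Then $c$ takes values in $\Lambda$ and satisfies (6).
If $\sigma$ acts trivially on $B$, then $\varphi_{\sigma}$ kills $\cy$,
hence $P$, and so $c(\sigma)=0$. By Lemma 4.1, the class of $c$ in
$H^{1}(K_{v},\Lambda)$ is zero for every finite $v$ at which $B$ is
unramified. At each of the finitely many remaining primes it is
torsion, by the local conditions. Some nonzero multiple of it
therefore lies in $\Sha^{1}(K,\Lambda)$.
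\end{proof}

Taking $B_{0}=0$, we see in particular that $S(K,V)=0$.

\section{The corank formula}

We apply Theorem 4.3 over $L$. The identifications below are induced
by Kummer maps and by inclusions defined over $K$, so they commute with
$\Gal(L/K)$. In view of (5), it suffices to show that
$S(L,V_{\ell}^{s}(M))=\cy_{\ell}^{\flat}/\cy_{\ell}$. In both cases no
open subgroup fixes a nonzero vector of $V$, since a semiabelian variety
has finitely many torsion points over a global field.

\begin{proof}[Proof of Theorem 1.1 in case {\rm (I)}] We have
$V=V_{\ell}T(K^{s})\oplus V_{\ell}A(K^{s})$, and the two summands have
different weights. By the theorems of Tate, Zarhin, Mori and Faltings
(see [20] and [7]), $V$ is a semisimple $\Gamma_{L}$-module and $D=R$.
The representation $V_{\ell}^{s}(M)$ is an extension of
$Y\otimes\Q_{\ell}$ by $V$. Up to sign, its connecting map is $u$
followed by the Kummer map, which is $R$-linear and injective by
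Lemma 3.1. It remains to examine the local conditions of Theorem 4.3.

For each prime $w$ of $L$, the restriction of $\res_{w}$ to
$R\cy_{\ell}$ is the composite of the $R$-linear map
$\lambda_{w}\colon R\cy_{\ell}\ra G(L_{w})^{(\ell)}\otimes\Q$ and an
injection. The condition at $w$ is thus
$\lambda_{w}(x)\in\lambda_{w}(\cy_{\ell})$. If $w$ is archimedean, then
$\lambda_{w}=0$. If the residue characteristic of $w$ is not $\ell$,
then $A(L_{w})^{(\ell)}$ is finite and the valuation identifies the
target of $\lambda_{w}$ with $X_{*}(T)\otimes\Q_{\ell}$. As an
$R$-module, this is isomorphic to $V_{\ell}T(K^{s})\subset V$, so the
condition at $w$ follows from (2). The primes that are left are those
used to define $\cy_{\ell}^{\flat}$.
\end{proof}

Now let $\ell=p$, so that $V=V_{p}A(K^{s})$ and
$R=\End_{L}(A)\otimes\Q_{p}$. We use two deep results. By
[5, Theorem 1.1.2], the $\Gamma_{L}$-module $V_{p}A(\overline{K})$ is
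semisimple; hence so is its submodule $V$. By [6, Theorem 2.6],
$\End_{L}(A)\otimes\Z_{p}$ is the endomorphism ring of the
$p$-divisible group $A[p^{\infty}]$ over $L$.

\begin{lemma} The map $R\ra D=\End_{\Gamma_{L}}(V)$ is surjective.
There is an element $f\in R$ which acts as the identity on $V$ and as
zero on $A(L_{w})^{(p)}\otimes\Q$ for every prime $w$ of $L$.
\end{lemma}
\begin{proof} We work with $p$-divisible groups over $L$ up to isogeny.
Let $\mathcal V$ be the \'etale one attached to $V$; it has a natural
map to $A[p^{\infty}]$. An equivariant retraction of
$V_{p}A(\overline{K})$ onto $V$ gives a map from the \'etale quotient of
$A[p^{\infty}]$ to $\mathcal V$. For $g\in D$, the composite
$$
A[p^{\infty}]\ra A[p^{\infty}]^{\text{\'et}}\ra\mathcal V
\overset{g}\longrightarrow\mathcal V\ra A[p^{\infty}]
$$
is an element of $R$ which induces $g$ on $V$. Let $f$ be the element
obtained from $g=1$.

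Some nonzero multiple $f'$ of $f$ lies in $\End_{L}(A)\otimes\Z_{p}$ and
kills the connected part of $A[p^{\infty}]$. Choose
$f_{n}\in\End_{L}(A)$ with $f_{n}\equiv f'$ modulo $p^{n}$. Then $f_{n}$
kills the connected part of $A[p^{n}]$, which contains the kernel of
the $n$-th iterate of Frobenius. On the formal group of the N\'eron
model at $w$, the map $f_{n}$ is therefore given by integral power
series of order at least $p^{n}$. If $Q$ lies in the kernel of
reduction, which is a pro-$p$ group, we conclude that
$f'(Q)=\lim f_{n}(Q)=0$. This kernel has finite index in the profinite
group $A(L_{w})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1.1 in case {\rm (II)}] The connecting
map $Y/p^{n}\ra H^{1}(K^{s},G[p^{n}])=G(K^{s})/p^{n}$ is induced by
$\pm u$. Passing to the limit, we obtain an exact sequence
$$
0\ra V_{p}G(K^{s})\ra V_{p}^{s}(M)\ra Y_{0}\otimes\Q\ra 0.
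$$
There is a similar sequence for $M'=(Y\ra A)$. Since $T$ has no
geometric points of order $p$, the maps $V_{p}G(K^{s})\ra V$ and
$V_{p}^{s}(M)\ra V_{p}^{s}(M')$ are injective. Let
$B=V_{p}^{s}(M)+V\subset V_{p}^{s}(M')$. This is an extension of
$Y_{0}\otimes\Q$ by $V$. If $V'$ is a $\Gamma_{L}$-stable complement of
$V_{p}G(K^{s})$ in $V$, then $B=V_{p}^{s}(M)\oplus V'$ and $S(L,V')=0$.
Thus $S(L,V_{p}^{s}(M))=S(L,B)$.

For $k=L$ or $L_{w}$ there are $R$-linear injections
$$
H^{1}(k,V)\hookrightarrow
\big(\varprojlim H^{1}(k,A[p^{n}])\big)\otimes\Q
\hookleftarrow A(k)^{(p)}\otimes\Q
$$
(for the first, see the proof of Proposition 3.2). For $k=L$, they
identify the space $\cy=\delta(Y_{0}\otimes\Q)$ of Theorem 4.3 with
$\cy_{p}$. Since $R\ra D$ is surjective, they also identify $D\cy$ with
$R\cy_{p}$ and $\cy^{\natural}$ with $\cy_{p}^{\natural}$. For
$x\in D\cy$, the class $\res_{w}(x)$ lies in the image of both
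injections with $k=L_{w}$. It is therefore fixed by $f$ and killed by
$f$, so it is zero. The local conditions of Theorem 4.3 are thus always
satisfied, and $S(L,B)=\cy_{p}^{\natural}/\cy_{p}$.
\end{proof}

\begin{corollary} Let $K$ be a function field and assume that
$A(K^{s})(p)$ is finite. Then $\Sha^{2}(K,M^{*})(p)$ is finite and the
pairing of {\rm [9, Theorem 6.9]} is perfect.
\end{corollary}
\begin{proof} Here $V=0$, and $\cy_{p}^{\natural}$ embeds in
$H^{1}(L,V)$.
\end{proof}

By [5, Theorem 1.1.3], the hypothesis holds whenever
$\End_{K}(A)\otimes\Q$ has no factor of Albert type IV.

\begin{corollary} Let $A$ be an abelian variety over $K$ which is
isogenous over $\overline{K}$ to $\prod A_{i}^{n_{i}}$, where the
$A_{i}$ are simple and pairwise non-isogenous. Consider the condition
\begin{equation}
n_{i}\cdot{\rm rank}\,\End(A_{i})\leq 2\dim A_{i}
\quad\text{for all }i.
\end{equation}
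If it holds, then $\Sha^{2}(K,J)(\ell)$ is finite for every extension
$J$ of $A$ by a torus and every $\ell\neq p$. If it fails and $K$ is a
function field, then there is an extension $J$ of $A$ by a torus,
defined over a finite separable extension $L/K$, such that
$\Sha^{2}(L,J)(\ell)$ has corank one for every $\ell\neq p$.
\end{corollary}
\begin{proof} The dual of such a $J$ has the form $(Y\ra A^{*})$, and
$A^{*}$ is isogenous to $A$. Take $L$ so large that all endomorphisms
are defined over it, and let $R_{0}=\End_{L}(A^{*})\otimes\Q$. The
character of $R_{0}$ on $V$ is $\Q$-valued [21, \S 19]. On the $i$-th
simple factor of $R_{0}$ it is therefore a multiple of the regular
character, the multiplier being
$2\dim A_{i}/(n_{i}\cdot{\rm rank}\,\End(A_{i}))$. Thus (7) holds if and
only if $V$ contains a copy of $R$, and the first assertion follows from
Lemma 2.1(b). For the second, enlarge $L$ so that some $Q\in A^{*}(L)$
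generates a free $R_{0}$-module. Let $Y\subset A^{*}(L)$ be a lattice
spanning $\{aQ\colon a\in R_{0},\ t(a)=0\}$ and apply Lemma 2.1(c).
\end{proof}

Note that (7) fails for a supersingular elliptic curve, although such a
curve is geometrically simple.

\begin{proof}[Proof of Theorem 1.2] Let $R_{0}=\End_{L}(G)\otimes\Q$,
let $y_{1},\dots,y_{s}$ generate $u(Y)$ and let
$P_{0}=\sum R_{0}y_{i}\subset G(L)\otimes\Q$. Fix bases of the
finite-dimensional $\Q$-vector spaces $R_{0}$ and $P_{0}$. The algebra
structure, the module structure, the $y_{i}$ and the action of
$\Gal(L/K)$ on $P_{0}$ are then described by finitely many rational
numbers. The character $\chi$ of $R_{0}$ on $V$ is $\Q$-valued and
independent of $\ell\neq p$ [21, \S 19], and it determines the
$R$-module $V$. Put $d=\chi(1)$. An element
$x\in P_{0}\otimes\Q_{\ell}$ lies in $\cy_{\ell}^{\natural}$ exactly
when the following holds.

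\begin{quote} There is a scalar $c\neq 0$ such that, for every algebra
map $\rho\colon R\ra M_{d}(\Q_{\ell})$ with character $\chi$ and every
$\rho$-equivariant linear map
$\varphi\colon P_{0}\otimes\Q_{\ell}\ra\Q_{\ell}^{d}$, there are
$a_{1},\dots,a_{s}\in\Z_{\ell}$ with
$c\,\varphi(x)=\sum a_{i}\varphi(y_{i})$.
\end{quote}
This is a first-order formula in the language of valued fields which
does not depend on $\ell$. By Theorem 1.1, for each $r\leq\dim P_{0}$
there is a sentence which holds in $\Q_{\ell}$, for $\ell\neq p$, if
and only if $r_{\ell}(M)=r$. By the Ax-Kochen-Ershov theorem [2], for
almost all $\ell$ it is equivalent to a fixed sentence about the field
$\mathbb F_{\ell}$. By Ax's theorem [1], the set of primes satisfying
the latter is, up to a finite set, a Boolean combination of sets of the
form $\{\ell\colon h\text{ has a root modulo }\ell\}$ with
$h\in\Z[X]$. Take for $F$ the splitting field of the finitely many
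polynomials which occur.
\end{proof}

\section{Semiabelian varieties with prescribed coranks}

Let $F$ be a number field and let $Z\subset\bp^{m}_{F}$ be a smooth
closed subscheme. Assume that $Z$ is cut out, as a scheme, by quadrics
and that $H^{0}(\bp^{m},\mathcal O(2))\ra H^{0}(Z,\mathcal O(2))$ is
surjective. These conditions hold for a plane conic, and they hold for
any $Z$ after a Veronese embedding of large degree. For a finite prime
$\lambda$ of $F$, let $Z_{\lambda}'$ be the union of the connected
components of $Z_{F_{\lambda}}$ which have no $F_{\lambda}$-point, and
set
$$
h_{\lambda}(Z)=\dim_{F_{\lambda}}H^{0}(Z_{\lambda}',\mathcal O(2)).
$$
This number is zero if and only if $Z_{\lambda}'$ is empty. A subscript
$\lambda$ on an $F$-vector space will denote extension of scalars to
$F_{\lambda}$.

\begin{lemma} Let $d\geq 1$, let $n=d(m+1)$ and let $U$ be an
$F$-vector space of dimension $n$. There is an $F$-subspace
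$\cy\subset U^{n}$ such that, for every $\lambda$, the hull of
$\cy_{\lambda}$ with respect to the $M_{n}(F_{\lambda})$-module
$(F_{\lambda}^{d})^{n}$ satisfies
$\dim_{F_{\lambda}}\cy_{\lambda}^{\natural}/\cy_{\lambda}
=h_{\lambda}(Z)$.
\end{lemma}
\begin{proof} A basis of $U$ identifies the dual of
$U^{n}=U\otimes F^{n}$ with the space of $n\times n$ matrices. Let
$\mathcal L$ be the dual of $H^{0}(Z,\mathcal O(2))$. It is a space of
symmetric matrices $\tau$ of size $m+1$, and the $2\times 2$ minors of
$\tau$ cut out in $\bp(\mathcal L)$ the Veronese image of $Z$, which we
identify with $Z$. Embed $\mathcal L$ in the dual of $U^{n}$ by sending
$\tau$ to the block diagonal matrix $\tau^{\oplus d}$, and let $\cy$ be
the annihilator of the image. Then $U^{n}/\cy=H^{0}(Z,\mathcal O(2))$.

Let $\Delta$ be the projective scheme defined by the minors of size
$d+1$ of an $n\times n$ matrix. A nonzero minor of this size of
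$\tau^{\oplus d}$ is a product of minors of $\tau$, one of which has
size at least 2. Conversely, the product of a $2\times 2$ minor of
$\tau$ and the $(d-1)$-st power of an entry is such a minor. Therefore
$\Delta\cap\bp(\mathcal L)=Z$ as schemes. In other words, a basis
$y_{1},\dots,y_{s}$ of $\cy$ generates the ideal sheaf of $Z$ in
$\Delta$.

The $M_{n}(F_{\lambda})$-linear maps
$\varphi\colon U_{\lambda}^{n}\ra(F_{\lambda}^{d})^{n}$ are those
induced by linear maps $U_{\lambda}\ra F_{\lambda}^{d}$. Their
composites with linear forms are precisely the matrices of rank at most
$d$. Further, a vector $w$ lies in the $\mathcal O_{\lambda}$-span of
vectors $w_{i}$ if and only if $|\psi(w)|\leq\max_{i}|\psi(w_{i})|$ for
every linear form $\psi$. By Lemma 2.1(a), an element
$x\in U_{\lambda}^{n}$ thus lies in $\cy_{\lambda}^{\natural}$ if and
only if there is a constant $C$ such that
\begin{equation}
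|x(\theta)|\leq C\max_{i}|y_{i}(\theta)|\quad\text{for all }
\theta\in\Delta(F_{\lambda}).
\end{equation}

If (8) holds, then $x$ vanishes on $Z(F_{\lambda})$. Since $Z$ is
smooth, this set is Zariski dense in
$Z_{F_{\lambda}}\setminus Z_{\lambda}'$, so $x$ vanishes on that scheme.
Conversely, suppose that $x$ vanishes on
$Z_{F_{\lambda}}\setminus Z_{\lambda}'$, and let
$\theta\in\Delta(F_{\lambda})$. Then $\theta\notin Z_{\lambda}'$. After
dehomogenizing, $x$ therefore lies in the ideal generated by the $y_{i}$
in the local ring of $\Delta_{F_{\lambda}}$ at $\theta$. This gives the
inequality in (8) on a neighborhood of $\theta$, and the compactness of
$\Delta(F_{\lambda})$ gives it everywhere. We conclude that
$\cy_{\lambda}^{\natural}/\cy_{\lambda}
=H^{0}(Z_{\lambda}',\mathcal O(2))$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3] If $L/K$ is finite and separable and
$J$ is a semiabelian variety over $L$, then the Weil restriction
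$R_{L/K}J$ is semiabelian and $\Sha^{2}(K,R_{L/K}J)=\Sha^{2}(L,J)$ by
Shapiro's lemma. We may therefore construct $J$ over any such $L$.

Let $E$ be an elliptic curve over $K$ such that
$F=\End(E_{\overline{K}})\otimes\Q$ is a field, and let $d=2/[F:\Q]$.
Given $Z\subset\bp^{m}_{F}$ as above, put $n=d(m+1)$. Choose $L$ so that
all endomorphisms of $E$ are defined over $L$ and $E(L)\otimes\Q$
contains an $F$-subspace $U$ of dimension $n$. Let $\cy\subset U^{n}$ be
as in Lemma 6.1, let $Y\subset E(L)^{n}$ be a lattice with
$Y\otimes\Q=\cy$ and set $M=(Y\ra E^{n})$. Then $J=M^{*}$ is a
semiabelian variety over $L$. For $\ell\neq p$, the module
$V_{\ell}E(K^{s})$ is free of rank $d$ over $F\otimes\Q_{\ell}$, and
the hull decomposes according to the primes $\lambda\mid\ell$. By
Lemma 6.1,
\begin{equation}
\dim_{\Q_{\ell}}\cy_{\ell}^{\natural}/\cy_{\ell}
=\sum_{\lambda\mid\ell}\,[F_{\lambda}:\Q_{\ell}]\,h_{\lambda}(Z).
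\end{equation}
We now make three choices of $E$.

\smallskip

{\it Function fields, primes other than $p$.} Take $E$ non-isotrivial,
so that $F=\Q$. Then $r_{p}(M)=0$ by Corollary 5.2 and the comment
following it. Theorem 1.1 and (9) now prove (a). To obtain (b) for a
prime $\ell\neq p$, let $Z$ be the conic over $\Q$ which lacks local
points exactly at $\ell$ and $\infty$. Since
$\dim H^{0}(Z,\mathcal O(2))=5$, we get $r_{\ell}(M)=5$, and all other
coranks are zero. The assertion follows from (1).

\smallskip

{\it Function fields, the prime $p$.} Take for $E$ an ordinary elliptic
curve over $\mathbb F_{p}$. Then $F$ is imaginary quadratic,
$p=\mathfrak p\overline{\mathfrak p}$ splits in $F$ and
$E[p^{\infty}]$ is the product of the \'etale group
$E[\mathfrak p^{\infty}]$ and the connected group
$E[\overline{\mathfrak p}^{\,\infty}]$. Hence $V_{p}E(K^{s})$ is a line
over $F_{\mathfrak p}=\Q_{p}$. Every torsor under a finite \'etale group
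has a $K^{s}$-point, whereas a torsor under a finite connected group has
one only if it is trivial. Together with Lemma 3.1, this shows that
$\cy_{p}=\cy_{\mathfrak p}$. Theorem 1.1 and Lemma 6.1 therefore give
$r_{p}(M)=h_{\mathfrak p}(Z)$. Let $Z$ be the conic over $F$ which lacks
local points exactly at $\mathfrak p$ and $\overline{\mathfrak p}$. Then
$r_{p}(M)=5$, and $r_{\ell}(M)=0$ for $\ell\neq p$ by (9).

\smallskip

{\it Number fields.} Take $E\colon y^{2}=x^{3}+ax+b$ with $a,b\in\Z$ and
without complex multiplication. Let $Z$ again be the conic which lacks
local points exactly at $\ell$ and $\infty$, so that $n=6$. By (9) and
Theorem 1.1, the corank is zero at every prime other than $\ell$. At
$\ell$ it equals 5, provided that $U$ is chosen so that
$\cy_{\ell}^{\flat}=\cy_{\ell}^{\natural}$.

For a prime $q\equiv 1\pmod{8\ell}$, let $Q_{q}$ be a point of $E$ with
$x$-coordinate $1/(\ell^{2}q)$. It generates a quadratic field in which
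$q$ ramifies and $\ell$ splits, and its conjugate is $-Q_{q}$. By
Northcott's theorem, it has infinite order for almost all $q$. Choose
six such points of infinite order which generate distinct fields. They
are linearly independent, since $\Gamma_{\Q}$ acts on them through
distinct characters. Let $U$ be their span and let $L$ be the field that
they generate over $K$. For each $w\mid\ell$, the image of
$U\otimes\Q_{\ell}$ in $E(L_{w})^{(\ell)}\otimes\Q$ lies in the line
$E(\Q_{\ell})^{(\ell)}\otimes\Q$. The localization map on
$U^{n}\otimes\Q_{\ell}$ thus takes values in a copy of the $R$-module
$\Q_{\ell}^{n}$, which embeds in $V$. The condition at $w$ therefore
follows from (2), as required.
\end{proof}

\end{document}
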